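\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Anticommuting symmetries and embeddings of ultraproducts]
{Anticommuting symmetries and embeddings of ultraproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Ultraproduct, group von Neumann algebra, anticommuting symmetries, Fourier height, Jones index}

\makeatletter
\@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification}
\makeatother
\subjclass[2020]{Primary 46L10; Secondary 46L37, 46M07}

\begin{abstract}
Ma recently proved that if an ultraproduct of finite factors is of type $\mathrm{II}_1$, then none of its subfactors of finite index embeds into the von Neumann algebra of a discrete group.
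We give a short elementary proof, based on the fact that a normalized sum of anticommuting symmetries is again a symmetry.
The argument also rules out embeddings into tracial von Neumann algebras with a Cartan subalgebra.
\end{abstract}

\maketitle

\section{Introduction}

Murray and von Neumann \cite{MvN-43} associated with a discrete group $G$ a tracial von Neumann algebra $\mathcal L(G)$, and much of the theory of type $\mathrm{II}_1$ factors has grown out of this construction.
It does not produce all of them: $\mathcal L(G)$ is always antiisomorphic to itself, and Connes \cite{Connes-75} found a type $\mathrm{II}_1$ factor that is not.
Finer obstructions are due to Jones \cite{Jones-80}, Ioana \cite{Ioana-11}, and Boutonnet \cite{Boutonnet-13}.

It is harder to show that a factor is not even contained in some $\mathcal L(G)$.
Whether a separable type $\mathrm{II}_1$ factor of this kind exists is a question of Chifan, Drimbe, and Ioana \cite[Remark~1.1]{CDI-23}.
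The present note concerns the nonseparable examples that come from ultraproducts.
All \emph{embeddings} below are unital injective $*$-homomorphisms, and groups may be uncountable.

On a von Neumann algebra with a faithful normal tracial state $\tau$, put $\langle x,y\rangle=\tau(xy^*)$ and $\|x\|_2=\langle x,x\rangle^{1/2}$.
Given finite factors $\mathcal M_1,\mathcal M_2,\ldots$ and a free ultrafilter $\omega$ on $\mathbb N$, the \emph{ultraproduct} $\prod_\omega\mathcal M_n$ is the algebra of norm-bounded sequences $(x_n)$, $x_n\in\mathcal M_n$, modulo those with $\lim_{n\to\omega}\|x_n\|_2=0$.
The image of $(x_n)$ is denoted by $(x_n)_\omega$.
This quotient is again a finite factor, and it has type $\mathrm{II}_1$ exactly when $\dim_{\mathbb C}\mathcal M_n\to_\omega\infty$.
Its projections and unitary operators can be represented by sequences of projections and of unitary operators, respectively.

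Arguments of Popa \cite{Popa-83} show that the ultrapower of a type $\mathrm{II}_1$ factor is prime and has no Cartan subalgebra.
Gao, Kunnawalkam Elayavalli, Patchell, and Tan \cite{GKEPT-24} used conjugacy of Haar unitaries to exclude further decompositions, including an isomorphism with $\mathcal L(G)$ for certain groups $G$.
The case of an arbitrary group was posed in \cite[Problem~39]{KE-26} and settled by Ma in the following stronger form.

\begin{theorem}[{\cite[Theorem~1.1]{Ma-26}}]\label{thm main}
Let $\mathcal P=\prod_\omega\mathcal M_n$, where $\omega$ is a free ultrafilter on $\mathbb N$ and the $\mathcal M_n$ are finite factors with $\dim_{\mathbb C}\mathcal M_n\to_\omega\infty$.
Let $\mathcal N\subseteq\mathcal P$ be a subfactor with $[\mathcal P:\mathcal N]<\infty$ and let $G$ be a discrete group.
Then there is no embedding of $\mathcal N$ into $\mathcal L(G)$.
\end{theorem}

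Our purpose is to give a simpler proof of this theorem.
Ma works with commuting symmetries.
Random signs and the Khintchine inequality make their Fourier coefficients small, and an induction makes them independent.
A faithful action on $\mathbb N$ of the free group of rank $2^{\aleph_0}$, combined with countable saturation, then yields a nonseparable free group factor orthogonal to $\mathcal N$, which is incompatible with finite index.
We keep two ideas from \cite{Ma-26}.
One is to look for two sequences of symmetries that are conjugate in the ultraproduct but have no nonzero intertwiner in $\mathcal L(G)$.
The other is to exclude intertwiners by pairing a finite Fourier sum with an operator whose Fourier coefficients are all small \cite[Lemma~2.2]{Ma-26}.

The new point is to let the symmetries \emph{anticommute}.
A sum of $m$ of them, divided by $\sqrt m$, is then a symmetry, and after one passage to a subsequence its Fourier coefficients are bounded by $2/\sqrt m$.
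No probabilistic estimate is needed.
Sums over disjoint blocks anticommute again, so there is no independence to arrange.
The free group is not needed either, because $\mathcal N$ contains a copy of a corner of $\mathcal P$, and such a corner is itself an ultraproduct.
Apart from elementary facts on finite factors and ultraproducts, we use only the basic construction of Jones \cite{Jones-83}.

We do not pursue the additional conclusions of \cite[Proposition~2.3 and Corollary~2.4]{Ma-26}, which concern orthogonal subfactors and countably generated modules.
Our method extends in another direction: in Theorem~\ref{thm main}, $\mathcal L(G)$ may be replaced by any tracial von Neumann algebra with a Cartan subalgebra.
This answers \cite[Problem~6]{KE-26} and appears to be new.
It is proved in Remark~\ref{rem Cartan}, after the proof of the theorem is complete.

\section{Proof of the main theorem}

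Fix a discrete group $G$ and let $\tau$ be the canonical trace of $\mathcal L(G)$.
The group unitaries $u_g$ form an orthonormal basis of $L^2(\mathcal L(G),\tau)$.
Following \cite[(3.1)]{IPV-13}, we define the \emph{height} of $x\in\mathcal L(G)$ by
\begin{equation*}
	h(x)=\sup_{g\in G}|\langle x,u_g\rangle|.
\end{equation*}
It does not change when $x$ is multiplied on either side by a group unitary.

By a \emph{Clifford sequence} we mean an infinite sequence $(c_j)_{j\geqslant1}$ of pairwise anticommuting symmetries, that is, $c_j^*=c_j$, $c_j^2=1$, and $c_ic_j=-c_jc_i$ for $i\ne j$.
Every type $\mathrm{II}_1$ factor contains one.
Indeed, it contains a unital copy of the infinite algebraic tensor power of $M_2(\mathbb C)$, in which we may take the Jordan--Wigner operators \cite{JW-28}
\begin{equation*}
	c_j=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(j-1)}
	\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes1\otimes1\otimes\cdots.
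\end{equation*}
For any Clifford sequence and any finitely supported real sequence $\lambda$, put $c(\lambda)=\sum_j\lambda_jc_j$.
Expanding the products gives
\begin{equation}\label{eq Clifford}
	c(\lambda)c(\mu)+c(\mu)c(\lambda)=2\sum_j\lambda_j\mu_j.
\end{equation}
Thus $\lambda\mapsto c(\lambda)$ takes orthonormal sequences to Clifford sequences.

The first lemma is an instance of the classical gliding hump argument (cf.\ \cite{BP-58}).

\begin{lemma}\label{lem hump}
Every Clifford sequence in $\mathcal L(G)$ has a subsequence $(c_j)$ such that
\begin{equation}\label{eq hump}
	\sum_{j=1}^\infty|\langle c_j,u_g\rangle|\leqslant2\qquad(g\in G).
\end{equation}
\end{lemma}

\begin{proof}
Since $\tau$ is a trace, a Clifford sequence is orthonormal, so its inner products with a fixed $u_g$ tend to zero.
Choose the terms $c_j$ one at a time.
Once $c_j$ is chosen, let
\begin{equation*}
	F_j=\{g\in G\colon|\langle c_j,u_g\rangle|>2^{-j}\}.
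\end{equation*}
These sets are finite, so by taking $c_j$ far enough along the sequence we can make $F_j$ disjoint from $F_1\cup\cdots\cup F_{j-1}$.
Each $g$ then lies in at most one $F_j$, and the sum in \eqref{eq hump} is at most $1+\sum_j2^{-j}=2$.
\end{proof}

\begin{proposition}\label{prop group}
The linear span of any Clifford sequence in $\mathcal L(G)$ contains a Clifford sequence $s_1,t_1,s_2,t_2,\ldots$ such that no nonzero $w\in\mathcal L(G)$ satisfies $ws_k=t_kw$ for all $k$.
\end{proposition}

\begin{proof}
Take $(c_j)$ as in Lemma~\ref{lem hump} and let $s_k=c_{2k}$.
Choose a finite linear combination $x_k$ of group unitaries with $\|s_k-x_k\|_2\leqslant1/k$, and let $C_k$ be the sum of the moduli of its coefficients.
Choose pairwise disjoint finite sets $I_k$ of odd positive integers with $|I_k|>k^2C_k^2$, and let
\begin{equation*}
	t_k=\frac1{\sqrt{|I_k|}}\sum_{j\in I_k}c_j.
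\end{equation*}
By \eqref{eq Clifford}, $s_1,t_1,s_2,t_2,\ldots$ is a Clifford sequence, and by \eqref{eq hump}, $h(t_k)\leqslant2/\sqrt{|I_k|}$.
Hence, for $g,g'\in G$,
\begin{equation*}
	|\langle u_gs_k,t_ku_{g'}\rangle|
	=|\langle s_k,u_g^*t_ku_{g'}\rangle|
	\leqslant\|s_k-x_k\|_2+C_k\,h(t_k)
	\leqslant\frac3k.
\end{equation*}
Since $|\langle xs_k,t_ky\rangle|\leqslant\|x\|_2\|y\|_2$ and the group unitaries span a $\|\cdot\|_2$-dense subspace, it follows that $\langle xs_k,t_ky\rangle\to0$ for all $x,y\in\mathcal L(G)$.
If $ws_k=t_kw$ for all $k$, then $\|w\|_2^2=\langle ws_k,t_kw\rangle\to0$, so $w=0$.
\end{proof}

In an ultraproduct, an intertwiner always exists.
This is a case of the well-known conjugacy of embeddings of a separable amenable algebra \cite[Section~2.3]{Popa-14}.
We prove it directly by the usual diagonal argument.

\begin{lemma}\label{lem ultra}
Let $\mathcal Q$ be the ultraproduct of a sequence of finite factors along $\omega$.
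For every Clifford sequence $s_1,t_1,s_2,t_2,\ldots$ in $\mathcal Q$, there is a unitary operator $w\in\mathcal Q$ with $ws_k=t_kw$ for all $k$.
\end{lemma}

\begin{proof}
The operator $v_k=(1+t_ks_k)/\sqrt2$ is unitary, commutes with $s_l$ and $t_l$ for $l\ne k$, and satisfies $v_ks_k=(s_k+t_k)/\sqrt2=t_kv_k$.
Thus $w_m=v_1\cdots v_m$ satisfies $w_ms_k=t_kw_m$ for $k\leqslant m$.

Write $s_k=(s_{k,n})_\omega$, $t_k=(t_{k,n})_\omega$, and $w_m=(w_{m,n})_\omega$, where the $w_{m,n}$ are unitary and $w_{0,n}=1$.
Let $m(n)$ be the largest $m\in\{0,\ldots,n\}$ such that
\begin{equation*}
	\|w_{m,n}s_{k,n}-t_{k,n}w_{m,n}\|_2\leqslant2^{-m}\qquad(1\leqslant k\leqslant m).
\end{equation*}
For fixed $m$, the set of $n\geqslant m$ satisfying these inequalities belongs to $\omega$.
Hence $m(n)\to_\omega\infty$, and $w=(w_{m(n),n})_\omega$ has the required property.
\end{proof}

It remains to combine the last two statements.

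\begin{proof}[Proof of Theorem~\ref{thm main}]
Since the index is finite, the basic construction \cite[Section~3.1]{Jones-83} gives a type $\mathrm{II}_1$ factor $\mathcal P_1\supseteq\mathcal P$ and a projection $e\in\mathcal P_1$ with $e\mathcal P_1e\cong\mathcal N$.
Choose a projection $p\in\mathcal P$ with the same trace as $e$, and write $p=(p_n)_\omega$ with nonzero projections $p_n$.
Then $p$ and $e$ are equivalent in $\mathcal P_1$, so the type $\mathrm{II}_1$ factor
\begin{equation*}
	\mathcal Q=\prod_\omega p_n\mathcal M_np_n\cong p\mathcal Pp
\end{equation*}
embeds into $p\mathcal P_1p\cong\mathcal N$.

If $\mathcal N$ embeds into $\mathcal L(G)$, we may therefore regard $\mathcal Q$ as a unital $*$-subalgebra of $\mathcal L(G)$.
Apply Proposition~\ref{prop group} to a Clifford sequence in $\mathcal Q$.
The resulting sequences $(s_k)$ and $(t_k)$ lie in $\mathcal Q$ and have no nonzero intertwiner in $\mathcal L(G)$, contrary to Lemma~\ref{lem ultra}.
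\end{proof}

\begin{remark}\label{rem Cartan}
Theorem~\ref{thm main} remains true if $\mathcal L(G)$ is replaced by a tracial von Neumann algebra $(\mathcal M,\tau)$ with a \emph{Cartan subalgebra} $\mathcal A$, that is, a maximal abelian $*$-subalgebra whose group $\mathcal G$ of normalizing unitaries generates $\mathcal M$.
Besides \eqref{eq hump}, the proof of Proposition~\ref{prop group} uses only that the $u_g$ form a group with dense span.
It therefore suffices to prove Lemma~\ref{lem hump} with $\mathcal G$ in place of $\{u_g\}$.
Let $(c_j)$ be a Clifford sequence in $\mathcal M$ and let $E$ be the trace-preserving conditional expectation onto $\mathcal A$.
For $u\in\mathcal G$, the formula $e_ux=E(xu^*)u$ defines the projection of $L^2(\mathcal M)$ onto $L^2(\mathcal A)u$.

First, $\|e_uc_j\|_2\to0$.
Indeed, if $\chi$ is a character of $\mathcal A$, then $\varphi(x)=\chi(E(xu^*))$ is a functional of norm at most $1$.
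By \eqref{eq Clifford}, $\|c(\lambda)\|^2=\sum_j\lambda_j^2$.
Treating the real and imaginary parts of $\varphi$ separately, we get $\sum_j|\varphi(c_j)|^2\leqslant2$.
As $\chi$ is arbitrary, $\sum_j|E(c_ju^*)|^2\leqslant2$, and so $\sum_j\|e_uc_j\|_2^2\leqslant2$.

Next, we recall why each $e_v$, $v\in\mathcal G$, acts on $L^2(\mathcal A)u$ as left multiplication by a projection of $\mathcal A$.
Put $r=uv^*$ and $z=E(r)r^*$.
Since $E(r)r^*ar=E(ar)=aE(r)$ for $a\in\mathcal A$, we have $z\in\mathcal A'\cap\mathcal M=\mathcal A$.
Then $z=E(z)=E(r)E(r)^*=zz^*$ is a projection, and $e_v(au)=aE(r)v=zau$.
In particular, the $e_v$ commute.
For finite $F\subseteq\mathcal G$, the projection $e_F=\bigvee_{v\in F}e_v$ thus satisfies $\|e_Fc_j\|_2\to0$, and it also acts on each $L^2(\mathcal A)u$ by a projection of $\mathcal A$.

Since the $e_F$ increase to $1$, we can choose recursively a subsequence, still written $(c_j)$, and finite sets $\varnothing=F_0\subseteq F_1\subseteq\cdots$ with
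\begin{equation*}
	\|e_{F_{j-1}}c_j\|_2+\|c_j-e_{F_j}c_j\|_2\leqslant2^{-j}.
\end{equation*}
For $u\in\mathcal G$, write $(e_{F_j}-e_{F_{j-1}})u=z_ju$ with projections $z_j\in\mathcal A$.
Then
\begin{equation*}
	|\langle c_j,u\rangle|\leqslant2^{-j}+|\langle c_j,z_ju\rangle|\leqslant2^{-j}+\tau(z_j),
\end{equation*}
while $\sum_j\tau(z_j)=\sum_j\|z_ju\|_2^2\leqslant1$.
This gives $\sum_j|\langle c_j,u\rangle|\leqslant2$, as required.

For example, the ultraproduct $\mathcal D$ of the diagonal subalgebras is maximal abelian in $\prod_\omega M_n(\mathbb C)$, and it is normalized by the group $\mathcal S$ of classes of sequences of permutation matrices.
Thus $\mathcal D$ is a Cartan subalgebra of $W^*(\mathcal D,\mathcal S)$, and no type $\mathrm{II}_1$ matrix ultraproduct embeds into $W^*(\mathcal S)$.
This answers \cite[Problem~6]{KE-26} in the negative.
\end{remark}

\end{document}
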